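\documentclass[12pt,notitlepage]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\mz}{\mathbb Z}
\newcommand{\mr}{\mathbb R}
\newcommand{\mq}{\mathbb Q}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rd}{rd}

\theoremstyle{plain}
\newtheorem{mytheo}{Theorem}[section]
\newtheorem{myprop}[mytheo]{Proposition}
\newtheorem{mylemma}[mytheo]{Lemma}
\newtheorem*{vojta}{Vojta's inequality (V)}
\numberwithin{equation}{section}

\title{Ranks and Selmer groups of elliptic curves ordered by conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
\subsection{Statement and main results}
Every elliptic curve $E/\mq$ has a unique equation
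\begin{equation}
 y^2=x^3+Ax+B
\end{equation}
with $A,B\in\mz$ such that no prime $p$ has $p^4\mid A$ and $p^6\mid B$. Let $H=\max(4|A|^3,27B^2)$ be its height, $N$ its conductor, and $\Delta=-16(4A^3+27B^2)$. Then $N$ divides $\Delta$, and $|\Delta|\le 32H$.

Tables of elliptic curves, and the classical conjectures on their ranks, order the curves by conductor or by minimal discriminant $\Delta_{\min}$. These orderings are hard to control because they involve Mordell's equation $c_6^2=c_4^3-1728\Delta_{\min}$, which can have unexpectedly large solutions. Brumer and McGuinness \cite{BMcG} conjectured that the number $D(X)$ of curves with $|\Delta_{\min}|\le X$ is asymptotic to a multiple of $X^{5/6}$, and Watkins \cite{W} made the same prediction for the conductor. Young \cite{Y} bounded the number of large solutions, narrowly missing a proof that Hall's conjecture gives $D(X)=o(X)$. Recently Chan and Koymans \cite{CK} deduced the asymptotic for $D(X)$ from the $abc$ conjecture, and Jeong, Oh, and Park \cite{JOP} deduced the asymptotic for the conductor from Vojta's truncated height inequality \cite{V}.

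The question behind these counts is how the rank is distributed. Brumer and McGuinness found an average rank of about $0.98$ in their data, against a conjectured limit of $1/2$. In this paper we bound the average rank, and determine the average sizes of the first Selmer groups, over \emph{all} elliptic curves ordered by conductor.

Our theorems depend on Vojta's inequality, which is stated as (V) in Section \ref{section:single}. A proof of (V) has been announced by OpenAI \cite{O}. We take the statement from \cite[Theorem 2.2]{JOP} and have not checked that proof, so we display (V) as a hypothesis. Neither the Riemann hypothesis nor the Birch and Swinnerton-Dyer conjecture is used.

\begin{mytheo}
\label{thm:rank}
Assume {\rm (V)}, and order all elliptic curves over $\mq$ by conductor. Then the limit superior of the average rank is less than $0.993$, and the curves of rank $0$ or $1$ have lower density greater than $4/5$.
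\end{mytheo}

We derive this from exact Selmer averages, which we need in certain subfamilies too. Put $q(E)=|\Delta|/N$. Call a set $\mathcal F$ of curves a \emph{congruence family} if for each $q$ there is a modulus $r_q$ such that, among the curves with $q(E)=q$, membership in $\mathcal F$ depends only on the sign of $\Delta$ and on $(A,B)$ modulo $r_q$. Examples are the set of all curves, and the set of curves with prescribed reduction types at finitely many primes. The following is our main result.

\begin{mytheo}
\label{thm:selmer}
Assume {\rm (V)}. When all elliptic curves over $\mq$ are ordered by conductor, the average size of $\Sel_n(E)$ is $3,4,7,6$ for $n=2,3,4,5$, respectively. More generally, for each congruence family $\mathcal F$ there is a constant $c(\mathcal F)\ge0$ such that
\begin{equation}
\label{eq:selmer}
 \sum_{E\in\mathcal F,\ N\le X}|\Sel_n(E)|=\big(\sigma(n)c(\mathcal F)+o(1)\big)X^{5/6}\qquad(1\le n\le5),
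\end{equation}
where $\sigma(n)$ is the sum of the divisors of $n$.
\end{mytheo}

The case $n=1$ counts the curves, and for the full family it is due to \cite{JOP}. The difficulty for $n>1$ is that the curves with $H$ much larger than $N$, although rare, might carry most of the Selmer elements. The next estimate rules this out, with no factor $X^{\varepsilon}$.

\begin{mytheo}
\label{thm:tail}
Assume {\rm (V)}. For $n\le5$, $X\ge1$, and $M\ge1/32$, we have
\begin{equation}
\label{eq:tail}
 \sum_{\substack{N\le X,\ H\ge MN\\ AB\ne0}}|\Sel_n(E)|\ll_{\varepsilon}X^{5/6}M^{-1/6+\varepsilon}.
\end{equation}
\end{mytheo}

When $M=1/32$, every curve satisfies $H\ge MN$. The ordering of Brumer and McGuinness now follows quickly.

\begin{myprop}
Assume {\rm (V)}. For $2\le n\le5$ we have $\sum_{|\Delta_{\min}|\le X}|\Sel_n(E)|\sim\sigma(n)D(X)$.
\end{myprop}
\begin{proof}
The ratio $\Delta/\Delta_{\min}$ depends only on $(A,B)$ modulo a fixed power of $6$. Hence the curves with $|\Delta_{\min}|=lN$ form a congruence family $\mathcal F_l$. Apply \eqref{eq:selmer} to $\mathcal F_l$ and $X/l$ for each $l\le L$. The remaining curves have $N\le X/L$ and contribute $O((X/L)^{5/6})$. Letting $X\to\infty$ and then $L\to\infty$, we find that the sum is asymptotic to $\sigma(n)X^{5/6}\sum_l c(\mathcal F_l)l^{-5/6}$. The case $n=1$ gives $D(X)$.
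\end{proof}

\subsection{Comparison with previous work}
For the ordering by height, Bhargava and Shankar \cite{BS2,BS3,BS4,BS5} proved that
\begin{equation}
\label{eq:BS}
 \sum_{H\le Y}|\Sel_n(E)|\sim\frac{\sigma(n)}{\zeta(10)}\area\{(A,B)\in\mr^2:H\le Y\}\qquad(1\le n\le5),
\end{equation}
and deduced that the average rank is less than $0.885$. Our constant is weaker because we control the root number on a smaller set of curves.

The closest predecessor of Theorem \ref{thm:selmer} is due to Shankar, Shankar, and Wang \cite{SSW}. They obtained the average $3$ for $n=2$ in the conductor ordering, and so an average rank of at most $3/2$. Their result is unconditional, but is restricted to curves with good reduction at $2$ and $3$, with $|\Delta_{\min}|/N$ squarefree, and with $|j(E)|\ll\log|\Delta_{\min}|$. For those curves and $n=2$ they also proved a form of \eqref{eq:tail} with a factor $X^{\varepsilon}$. Xiao \cite{X} treated certain families with a rational point of order $2$.

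From Jeong, Oh, and Park we use the following consequence of (V) \cite[Proposition 3.2]{JOP}: for $X\ge1$ and $M>0$,
\begin{equation}
\label{eq:JOP}
\begin{split}
 \#\{E:AB\ne0,\ N\le X,\ H\ge MN\}&\ll_\varepsilon X^{5/6+\varepsilon}M^{-1/6},\\
 \#\{E:AB=0,\ N\le X\}&\ll_\varepsilon X^{1/2+\varepsilon}.
\end{split}
\end{equation}

\subsection{Discussion of the method of proof}
The curves with $N\le X$ and $H\asymp MX$ make up a proportion of about $1/M$ of all curves of that height. The rank is at most logarithmic in $|\Sel_2|$, so Jensen's inequality would suffice here if one only wanted the average rank to be finite. For the Selmer groups themselves, H\"older's inequality would require a bounded moment of order greater than $6$, far beyond the second moment treated in \cite{BSS}.

We use two different arguments, according to the size of $M$. When $M$ exceeds a small power of $X$, we combine \eqref{eq:JOP} with the bound $|\Sel_n(E)|\ll N^{\varepsilon}$. To deduce that bound from (V), we show that a large collection of number fields with the same ramified primes contains many whose rings of integers have almost the same shape. A differential form built from their integral bases is then too small at the infinite places. When $M$ is smaller, we make the count of Bhargava and Shankar uniform in regions and progressions. Only an upper bound is needed, since \eqref{eq:BS} forces the matching lower bound.

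The use of Vojta's inequality on a product to make points repel one another is found in \cite{McK} and \cite{JOP}, and the use of high powers to obtain uniformity goes back to \cite{CHM}. Proposition \ref{prop:fields} is a form of Duke's discriminant multiplicity conjecture \cite{Du}. We include its derivation from (V) as a tool, and claim no priority for it.

\section{Proof of Theorem \ref{thm:tail}}
\subsection{The size of a single Selmer group}
\label{section:single}
Let $W$ be a smooth projective variety over a number field $K$, with a simple normal crossings divisor $D$ and a big line bundle $\mathcal L$. Fix a finite set $S$ of places, containing the infinite ones, and a model of $(W,D)$ over the $S$-integers. For $P\in(W\setminus D)(\Qbar)$ and $F=K(P)$, put
\[
 \rd(P)=\frac{\log|\operatorname{Disc}F|}{[F:\mq]},\qquad
 N^{(1)}(D,P)=\frac1{[F:\mq]}\sum_{\mathfrak p}\log\operatorname{Norm}\mathfrak p,
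\]
where $\mathfrak p$ runs over the primes of $F$, not above $S$, at which $P$ reduces into $D$. Heights are absolute and logarithmic.

\begin{vojta}
Given $r\ge1$ and $\eta>0$, there is a proper closed subset $Z\supset D$ of $W$ such that
\[
 h_{K_W+D}(P)\le N^{(1)}(D,P)+\rd(P)+\eta\,h_{\mathcal L}(P)+O(1)
\]
for all $P\in(W\setminus Z)(\Qbar)$ with $[K(P):K]\le r$.
\end{vojta}

We assume (V) from now on.

\begin{myprop}
\label{prop:fields}
There are $O_{d,\varepsilon}(N^{\varepsilon})$ number fields of degree $d$ that are unramified at all primes not dividing the positive integer $N$.
\end{myprop}

Fix $d\ge2$ and regard $\Qbar$ as a subfield of $\mathbb C$. Let $\mathcal C\subset\GL_d(\Qbar)$ consist of the matrices $U^{-1}\Pi$, where $\Pi$ is a permutation matrix and $U$ is block diagonal. Each block of $U$ is either $(\zeta^{jk})_{0\le j,k<e}$ for a primitive $e$-th root of unity $\zeta$, or one of the two matrices $\left(\begin{smallmatrix}1&\pm i\\1&\mp i\end{smallmatrix}\right)$. The set $\mathcal C$ is finite and contains the identity. It is stable under Galois conjugation and under right multiplication by permutation matrices.

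\begin{mylemma}
\label{lemma:basis}
Let $L$ have degree $d$ and be unramified outside $N\ge2$. There is an integral basis $\omega_1,\dots,\omega_d$ whose matrix of conjugates $g=(\sigma_j\omega_k)$ has the following properties.
\begin{enumerate}
\item[(a)] For some $C\in\mathcal C$ we have $Cg=au$, where $a=\operatorname{diag}(2^{k_1},\dots,2^{k_d})$ with integers $k_j\ll_d\log N$, and $u$ lies in a compact subset of $\GL_d(\mr)$ depending only on $d$.
\item[(b)] For each prime $p>d$ and each embedding $\Qbar\to\Qbar_p$, there is $C\in\mathcal C$ such that $Cg=au$ with $a$ diagonal and $u\in\GL_d(\overline{\mz}_p)$.
\end{enumerate}
\end{mylemma}
\begin{proof}
Part (b) holds for every integral basis. Since $p$ is at most tamely ramified, $\mathcal O_L\otimes\mz_p^{\rm nr}$ is a product of rings $\mz_p^{\rm nr}[p^{1/e}]$. The power basis of such a ring has matrix of conjugates $(\zeta^{jk})\operatorname{diag}(p^{k/e})$. The change from these bases to the $\omega_k$ lies in $\GL_d(\mz_p^{\rm nr})$, which gives (b).

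For (a) we use an argument of Margulis (see the appendix of \cite{TW}). Taking real and imaginary parts of the embeddings amounts to multiplying by some $C\in\mathcal C$, and realizes $\mathcal O_L$ as a lattice in $\mr^d$. Its covolume is $\asymp|\operatorname{Disc}L|^{1/2}\ll N^{d/2}$, and its nonzero vectors have sup norm at least $1/2$. Scale by a power of $2$ to obtain a lattice $\Lambda$ of covolume in $[1,2^d]$. Its minimum $\lambda$ is $\gg N^{-1/2}$.

Fix a power of two $R\ge2d$. If $\lambda$ is less than a suitable constant $\lambda_0(d)$, then the vectors of $\Lambda$ of norm at most $2R^{d-1}\lambda$ lie in a hyperplane $\sum c_jx_j=0$. Choose $l$ with $|c_l|$ maximal, so that $|x|\le d\max_{j\ne l}|x_j|$ on this hyperplane. Multiply the $l$-th coordinate by $R^{1-d}$ and all the others by $R$. This preserves the covolume and at least doubles the norm of every vector in the hyperplane. All other vectors of $\Lambda$ keep norm greater than $2\lambda$. So the minimum at least doubles, and after $O(\log N)$ such steps it is at least $\lambda_0$. Mahler's criterion now supplies the basis.
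\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fields}]
Suppose the bound fails for some $\varepsilon>0$. By Hermite's finiteness theorem there is a sequence $N\to\infty$ along which there are at least $N^{\varepsilon}$ such fields. Put $c=\varepsilon/(2d^2)$. Sort the matrices $g$ of Lemma \ref{lemma:basis}(a) according to $C$, $a$, and the cube of side $N^{-c}$ that contains $u$. There are $O(N^{\varepsilon/2}\log^dN)$ classes, so we may choose a class $\mathcal T_N$ with $|\mathcal T_N|\to\infty$.

\emph{The variety.} Fix a nonprincipal ultrafilter on our sequence. The ultraproduct of the sets $\mathcal T_N$ is an uncountable set of matrices over the ultrapower of $\Qbar$. Their entries therefore generate a field of infinite transcendence degree. Choose $m$ of these matrices whose entries have transcendence degree
\begin{equation}
\label{eq:tlarge}
 t>d^2+3/c,
\end{equation}
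and let $W_0\subset\GL_d^m$ be the irreducible variety over $\Qbar$ of which they form a generic point. It has dimension $t$. We obtain points $P_N\in\mathcal T_N^m$ such that, for each proper closed $Z\subset W_0$, we have $P_N\in W_0\setminus Z$ for infinitely many $N$. Implied constants may now depend on $W_0$, but not on $N$.

Let $K$ be a number field over which $W_0$ and the elements of $\mathcal C$ are defined. Write $g_1,\dots,g_m$ for the matrix coordinates on $W_0$. Let $\Phi$ be the finite set of those entries of the matrices $Cg_i$ and $Cg_i-C'g_1$, with $C,C'\in\mathcal C$, that do not vanish identically on $W_0$.

By resolution of singularities there are a smooth projective $W$, with a birational morphism to the closure of $W_0$ in $\mathbb P^{md^2}$, and a simple normal crossings divisor $D$, such that $W\setminus D$ is an open subset of $W_0$ on which every $f\in\Phi$ is invertible. Each $df/f$ is then a global section of $\Omega^1_W(\log D)$. Let $\mathcal L$ be the pullback of $\mathcal O(1)$, which is big. Choose $S$, containing the places above $\infty$ and above the primes $p\le d$, so that all these data extend to a smooth projective model with a relative normal crossings divisor.

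Put norms on $\Omega^1_W(\log D)$, using the model outside $S$ and any bounded metrics at $S$. Let $P\notin D$ and let $v$ be a place of $F=K(P)$, with $|\cdot|_v$ extending the usual absolute value on $\mq$. Then
\begin{equation}
\label{eq:dlog}
 \|df(P)\|_v\ll|f(P)|_v\qquad(f\in\Phi\cup\{0\}),
\end{equation}
with constant $1$ when $v$ is not above $S$.

\emph{The differential form.} Put $\theta_i=g_i^{-1}dg_i$. The entries of $\theta_1$ and of the matrices $\theta_i-\theta_1$ span the generic cotangent space of $W$. Select a basis from among them, and let $\omega$ be its wedge product. At least $t-d^2$ of the factors are entries of some $\theta_i-\theta_1$.

Take $P=P_N$ outside $D$ and outside the zeros of $\omega$. As $\omega$ is a rational section of $K_W+D$,
\begin{equation}
\label{eq:heightsum}
 h_{K_W+D}(P)=-\sum_v\frac{[F_v:\mq_v]}{[F:\mq]}\log\|\omega(P)\|_v+O(1).
\end{equation}
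We bound this from below by considering four kinds of places.

First suppose $v$ lies above neither $S$ nor $N$. Then $P\in\GL_d^m(\mathcal O_v)$, so $\omega$ is a regular $t$-form on the model near the reduction of $P$. Viewed as a section of $K_W+D$, it vanishes along $D$ there. Thus $\|\omega(P)\|_v\le1$, and the norm is at most that of a uniformizer if $P$ reduces into $D$. The primes above $N$ account for at most $\log N$ in $N^{(1)}(D,P)$. So the present places contribute at least $N^{(1)}(D,P)-\log N$ to \eqref{eq:heightsum}.

Next suppose $v$ lies above $N$ but not above $S$. For each $i$, Lemma \ref{lemma:basis}(b) gives $y=Cg_i$ with $y(P)=au$. Since $C$ is constant, $\theta_i=y^{-1}dy$. At $P$ we have $|(y^{-1})_{jl}|_v\le|a_l|_v^{-1}$, and $\|dy_{lk}\|_v\le|a_l|_v$ by \eqref{eq:dlog}. Hence every entry of $\theta_i$ has norm at most $1$, and these places contribute a nonnegative amount.

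If $v$ is finite and lies above $S$, then $g_i(P)$ is integral. Also $|\det g_i(P)|_v\gg1$, since the exponent of a prime in a discriminant of degree $d$ is bounded. By \eqref{eq:dlog}, these places contribute at least $-O(1)$.

Finally let $v$ be infinite, say $|x|_v=|\tau x|$ with $\tau\in\operatorname{Gal}(\Qbar/\mq)$. Conjugation permutes rows, so $\tau(g_i(P))=\Pi_ig_i(P)$ for permutation matrices $\Pi_i$. Let $C$ and $a$ be the matrices attached to the class $\mathcal T_N$, and put $y_i=\tau^{-1}(C)\Pi_i^{-1}g_i$. Then
\[
 \tau(y_i(P))=au_i,\qquad u_i=u_1+O(N^{-c}),
\]
with the $u_i$ in a fixed compact subset of $\GL_d(\mr)$. Now
\[
 \theta_i-\theta_1=y_i^{-1}\,d(y_i-y_1)+(y_i^{-1}-y_1^{-1})\,dy_1.
\]
At $P$, the $l$-th columns of $y_i^{-1}$ and $y_i^{-1}-y_1^{-1}$ are $O(a_l^{-1})$ and $O(a_l^{-1}N^{-c})$, respectively. By \eqref{eq:dlog}, the $l$-th rows of $d(y_i-y_1)$ and $dy_1$ are $O(a_lN^{-c})$ and $O(a_l)$. Hence $\|\theta_i-\theta_1\|_v\ll N^{-c}$, and likewise $\|\theta_1\|_v\ll1$. It follows that $\|\omega(P)\|_v\ll N^{-c(t-d^2)}$ at every infinite place.

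Adding the four contributions gives
\[
 h_{K_W+D}(P)\ge N^{(1)}(D,P)+\big(c(t-d^2)-1\big)\log N-O(1).
\]
The field $F$ has bounded degree and is unramified outside $N\operatorname{Disc}K$. It is tamely ramified at all primes exceeding its degree, so $\rd(P)\le\log N+O(1)$. By Lemma \ref{lemma:basis}(a), $h_{\mathcal L}(P)\ll\log N$. With $\eta$ small enough, (V) now gives $c(t-d^2)\log N\le3\log N+O(1)$ for infinitely many $N$. This contradicts \eqref{eq:tlarge}.
\end{proof}

After fixing a basis of $E[n]$, a cocycle representing an element of $\Sel_n(E)$ defines a homomorphism
\[
 \operatorname{Gal}(\Qbar/\mq)\to(\mz/n\mz)^2\rtimes\GL_2(\mz/n\mz),
\]
unramified outside $nN$. The homomorphism determines the element, and only $O_n(1)$ homomorphisms have a given kernel. Proposition \ref{prop:fields} therefore gives, for every $n$,
\begin{equation}
\label{eq:pointwise}
 |\Sel_n(E)|\ll_{n,\varepsilon}N^{\varepsilon}.
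\end{equation}

Call $E$ \emph{exceptional} if $AB=0$ or $E(\mq)$ has nontrivial torsion. There are $O(Y^{1/2})$ exceptional curves with $H\le Y$ \cite{HS}. Splitting at $H=X^{3/2}$ and using \eqref{eq:JOP}, we find $O(X^{3/4+\varepsilon})$ of them with $N\le X$. By \eqref{eq:pointwise} they are negligible in both \eqref{eq:selmer} and \eqref{eq:BS}.

Put $s_n(E)=0$ for exceptional $E$. Otherwise let $s_n(E)$ be the number of elements of exact order $n$ in $\Sel_n(E)$, so that $|\Sel_n(E)|=\sum_{d\mid n}s_d(E)$. Then \eqref{eq:BS} becomes
\begin{equation}
\label{eq:BSprimitive}
 \sum_{H\le Y}s_n(E)\sim\frac n{\zeta(10)}\area\{H\le Y\}\qquad(1\le n\le5).
\end{equation}

\subsection{Selmer elements in regions and progressions}
Let $\mathcal X_p$ be the set of $(A,B)\in\mz_p^2\setminus(p^4\mz_p\times p^6\mz_p)$ with $\Delta\ne0$. Let $\nu_p$ be Haar measure on $\mathcal X_p$, scaled to have mass $1$, and let $\nu=\prod_p\nu_p$. The following estimate does not use (V).

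\begin{myprop}
\label{prop:upper}
Let $1\le n\le5$. There are constants $C,\delta>0$ and $0<\kappa_p\le1$, with $\prod_p\kappa_p>0$, for which the following holds. Let $Y\ge1$, and let $\mathcal R\subset\{H\le Y\}$ be a semialgebraic subset of $\mr^2$. Let $\Sigma$ be a set of classes of $(A,B)$ modulo $r$, on each of which $p^k\nmid\Delta$ for every prime power $p^k\,\|\,r$. Then
\[
 \sum_{(A,B)\in\mathcal R\cap\Sigma}s_n(E)\le\frac n{\zeta(10)}\area(\mathcal R)\,\nu(\Sigma)\prod_{p\nmid r}\kappa_p^{-1}+O(r^CY^{5/6-\delta}).
\]
The implied constant depends only on the number and degrees of the inequalities defining $\mathcal R$.
\end{myprop}

For $n=1$ this is a lattice point count in the plane, with $\kappa_p=1-p^{-10}$. For $n=2,3,4,5$ we recall what we need from \cite{BS2,BS3,BS4,BS5}, respectively.

Let $V$ be the space of binary quartic forms, ternary cubic forms, pairs of quaternary quadratic forms, or quintuples of $5\times5$ alternating matrices. Its dimension is $5\ell$, where $\ell=1,2,4,10$. A semisimple group $G$ acts on $V$, with invariants $\pi=(A,B)$ of degrees $2\ell$ and $3\ell$. These are fixed rational multiples of the invariants $I,J$ of those papers. On $V^\circ=\{\Delta\circ\pi\ne0\}$, each geometric fiber of $\pi$ is one orbit with finite stabilizer. Each $v\in V^\circ$ defines a smooth genus one curve $C_v$, which is an $n$-covering of the elliptic curve with coefficients $\pi(v)$.

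For $v\in V(\mz_p)$ with $\pi(v)\in\mathcal X_p$ and $C_v(\mq_p)\ne\emptyset$, define
\[
 \phi_p(v)^{-1}=\#\{g\in G(\mz_p)\backslash G(\mq_p):gv\in V(\mz_p)\}.
\]
Put $\phi_p(v)=0$ for all other $v$. We use four facts.

\begin{enumerate}
\item[(i)] \emph{Parametrization.} If $E$ is not exceptional, then $s_n(E)$ is the sum of $\prod_p\phi_p(v)$ over the $G(\mz)$-orbits of strongly irreducible $v\in V(\mz)$ with $\pi(v)=(A,B)$ and $C_v(\mr)\ne\emptyset$. These $v$ have trivial stabilizer in $G(\mq)$. Above a non-exceptional curve, ``strongly irreducible'' means that the covering has exact order $n$.

\item[(ii)] \emph{Reduction theory.} There is a function $\Theta\ge0$ on $V(\mr)$, a finite linear combination of indicator functions of semialgebraic cones, such that $\int_{G(\mr)}\Theta(g^{-1}v)\,dg$ equals $1$ if $v\in V^\circ(\mr)$ and $C_v(\mr)\ne\emptyset$, and equals $0$ otherwise. On its support, $|v|\ll H(\pi(v))^{1/(6\ell)}$. (This is the normalized multiplicity function of the sets $G_0R^{(i)}$ used in the averaging method.)

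There is a fundamental domain $\mathcal D$ for $G(\mz)\backslash G(\mr)$ inside a Siegel set. Put $T=Y^{1/(6\ell)}$. If $g\in\mathcal D$, $\Theta(g^{-1}v)\ne0$, and $H(\pi(v))\le Y$, then the coordinates of $v$ satisfy $|v_i|\ll Tw_i(g)$. Here the $w_i(g)$ are the weights of the torus part of $g$. Their product is $1$, and one coordinate $v_0$ has $w_0(g)\ll w_i(g)$ for all $i$.

\item[(iii)] \emph{The cusp.} For some $\delta>0$,
\[
 \int_{\mathcal D}\sum_v\Theta(g^{-1}v)\,dg\ll Y^{5/6-\delta},
\]
where the sum is over strongly irreducible $v\in V(\mz)$ with $v_0=0$ and $H(\pi(v))\le Y$.

\item[(iv)] \emph{Masses.} There are positive constants $\kappa_\infty$ and $\kappa_p$ such that, for measurable $\mathcal R\subset\mr^2$ and $\Sigma_p\subset\mathcal X_p$,
\[
 \vol(\mathcal D)\int_{\pi^{-1}(\mathcal R)}\Theta\,dv=\kappa_\infty\area(\mathcal R),\qquad
 \int_{\pi^{-1}(\Sigma_p)}\phi_p\,dv=\kappa_p\nu_p(\Sigma_p).
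\]
Moreover $\kappa_\infty\prod_p\kappa_p=n/\zeta(10)$. The first two identities combine their Jacobian formula with the fact that $|E(k)/nE(k)|/|E(k)[n]|$ is independent of $E$ for $k=\mr$ or $\mq_p$. The last expresses that $G$ has Tamagawa number $n$.
\end{enumerate}

Since $\phi_p\le1$, we have $\kappa_p\le1$. To obtain uniformity in $r$ we must bound the period of $\phi_p$.

\begin{mylemma}
\label{lemma:period}
There is an integer $C_0$ with the following property. Suppose $v\in V(\mz_p)$, $\pi(v)\in\mathcal X_p$, and $p^k\nmid\Delta(\pi(v))$. If $v'\equiv v\pmod{p^{C_0k}}$, then $\pi(v')\equiv\pi(v)\pmod{p^{k+6}}$ and $\phi_p(v')=\phi_p(v)$.
\end{mylemma}
\begin{proof}
The congruence holds because $\pi$ has fixed rational coefficients. It implies that $\pi(v')\in\mathcal X_p$ and $p^k\nmid\Delta(\pi(v'))$, so the roles of $v$ and $v'$ are symmetric.

Every point of $V^\circ$ is stable. Hence the map $(g,v)\mapsto(v,gv)$ from $G\times V^\circ$ to $V^\circ\times V^\circ$ is proper \cite[Corollary 2.5]{MFK}, and being affine it is finite. The matrix entries of $g$ acting on $V$ thus satisfy fixed monic equations over $\mq[v,gv,\Delta(\pi(v))^{-1}]$. So if $gv\in V(\mz_p)$, these entries have $p$-adic absolute value at most $p^{O(k)}$. For large $C_0$ this gives $gv'\in V(\mz_p)$. Therefore the same cosets are counted for $v$ and for $v'$.

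It remains to compare solubility. A point of $C_v(\mq_p)$ has integral coordinates in one of the standard affine charts. The family $\{C_v\}$ is smooth over $V^\circ$. In that chart it is therefore covered by finitely many sets $\{h\ne0\}$, in each of which it is cut out by as many equations as its codimension, with a maximal Jacobian minor in the fiber coordinates dividing $h$. By the Nullstellensatz, a power of $\Delta\circ\pi$ lies in the ideal generated by these $h$ on the total space. So one of them has valuation $O(k)$ at our point. For large $C_0$, Hensel's lemma gives a nearby solution of the same equations with parameter $v'$ and with $h\ne0$. This is a point of $C_{v'}(\mq_p)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Let $f(v)=\prod_{p\mid r}\phi_p(v)$ if $\pi(v)$ is integral at the primes dividing $r$ and lies in $\Sigma$, and let $f(v)=0$ otherwise. By Lemma \ref{lemma:period}, $f$ is periodic modulo $r^{C_0}$. By (iv), its mean value is $\nu(\Sigma)\prod_{p\mid r}\kappa_p$. Unfolding with (i) and (ii), and using $\phi_p\le1$ for $p\nmid r$, we bound the desired sum by
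\begin{equation}
\label{eq:unfold}
 \int_{\mathcal D}\sum_{\pi(v)\in\mathcal R}f(v)\Theta(g^{-1}v)\,dg,
\end{equation}
where $v$ runs over strongly irreducible points of $V(\mz)$.

Let $\mathcal D'$ be the part of $\mathcal D$ where $g$ acts on $V$ with norm at most $T^{1/(10\ell)}$. Haar measure on a Siegel set decays like a power of each torus coordinate, so $\vol(\mathcal D\setminus\mathcal D')\ll T^{-\delta'}$ for some $\delta'>0$. On $\mathcal D\setminus\mathcal D'$, the terms with $v_0=0$ are covered by (iii). If a given $g$ has a term with $v_0\ne0$, then $Tw_i(g)\gg1$ for all $i$, so there are $O(T^{5\ell})$ terms. As $T^{5\ell}=Y^{5/6}$, the whole of $\mathcal D\setminus\mathcal D'$ contributes $O(Y^{5/6-\delta})$, after reducing $\delta$.

For $g\in\mathcal D'$ we drop the irreducibility condition. The sum then runs over boundedly many semialgebraic sets, of bounded complexity, in a cube of side $O(T^{1+1/(10\ell)})$. Apply Davenport's lemma \cite{Da} in each class modulo $r^{C_0}$. Since $g$ preserves volume and preserves $\pi$, the sum equals
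\[
 \nu(\Sigma)\prod_{p\mid r}\kappa_p\cdot\int_{\pi^{-1}(\mathcal R)}\Theta\,dv+O\big(r^{5\ell C_0}T^{5\ell-1/2}\big).
\]
Integrating over $\mathcal D'$ and using (iv) completes the proof.
\end{proof}

\subsection{Completion of the proof}
We may assume $\varepsilon<1/6$. Let $\eta>0$ be a small absolute constant. If $M\ge X^{\eta/2}$, then \eqref{eq:tail} follows from \eqref{eq:JOP} and \eqref{eq:pointwise}, because an arbitrarily small power of $X$ can be absorbed in $M^{\varepsilon}$.

Suppose then that $M<X^{\eta/2}$, so that any contribution $O(X^{5/6-\eta/12})$ is acceptable. By \eqref{eq:JOP} and \eqref{eq:pointwise}, the curves with $H\ge X^{\eta}N$ contribute $O(X^{5/6-\eta/7})$. The others satisfy
\[
 H\le Y:=X^{1+\eta},\qquad q(E)\le32X^{\eta},
\]
and the exceptional ones among them contribute $O(X^{2/3})$. It remains to bound the sum of $s_n(E)$ over these curves, for each $n\le5$.

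Fix $q=q(E)$. Since $N=|\Delta|/q$, the pair $(A,B)$ lies in
\[
 \mathcal R_q=\{H\le Y,\ |\Delta|\le qX,\ qH\ge M|\Delta|\}.
\]
In the coordinates $\Delta$ and $j$ (the $j$-invariant), the area element is a constant multiple of $|\Delta|^{-1/6}|j|^{-2/3}|j-1728|^{-1/2}\,d\Delta\,dj$. Also $H/|\Delta|\asymp1+|j|$. Hence
\begin{equation}
\label{eq:area}
 \area(\mathcal R_q)\ll(qX)^{5/6}\min\big(1,(q/M)^{1/6}\big)\le q^{1-\varepsilon}X^{5/6}M^{-1/6+\varepsilon}.
\end{equation}

For $(A,B)\in\mathcal X_p$ let $f_p$ be the conductor exponent, and put $k_p=\ord_p\Delta-f_p$. At each $p^k\,\|\,q$ we impose one condition, of $\nu_p$-measure $O(p^{-k-1})$.
\begin{itemize}
\item For $p\ge5$ the condition is $k_p=k$. The measure bound is \cite[(6)]{JOP}, and can also be read from the densities of Kodaira types in \cite[Table 1]{SSW}.
\item For $p=2,3$ the condition is $k\le\ord_p\Delta\le k+8$, which holds because $f_p\le8$. The measure bound holds because the gradient of $\Delta$ does not vanish on the compact set $\mz_p^2\setminus(p^4\mz_p\times p^6\mz_p)$.
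\end{itemize}
Within $\mathcal X_p$, each condition is defined modulo $p^{k+9}$ and implies $p^{k+9}\nmid\Delta$. Together they give a set $\Sigma_q$ as in Proposition \ref{prop:upper}, with modulus at most $q^{10}$. We have
\[
 \sum_qq^{1-\varepsilon}\nu(\Sigma_q)\le\prod_p\Big(1+O\Big(\sum_{k\ge1}p^{-1-k\varepsilon}\Big)\Big)\ll_\varepsilon1.
\]
Proposition \ref{prop:upper} and \eqref{eq:area} now bound the sum over all $q\le32X^{\eta}$ by
\[
 O_\varepsilon\big(X^{5/6}M^{-1/6+\varepsilon}\big)+O\big(X^{(10C+1)\eta+(1+\eta)(5/6-\delta)}\big).
\]
The second term is acceptable if $\eta$ is small enough. \qed

\section{Proof of Theorem \ref{thm:selmer}}
By a \emph{cell} we mean a triple $(\mathcal R,q,\xi)$, where $\mathcal R\subset\mr^2$ is bounded and semialgebraic, $q\ge1$ is an integer, and $\xi$ is a residue class of pairs $(A,B)$. At scale $X$, the cell contains the curves with
\[
 (AX^{-1/3},BX^{-1/2})\in\mathcal R,\qquad q(E)=q,\qquad(A,B)\in\xi.
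\]
Let $\nu(q,\xi)$ be the measure of the set of points of $\prod_p\mathcal X_p$ that lie in $\xi$ and have $k_p=\ord_pq$ for all $p$.

\begin{mylemma}
\label{lemma:cell}
For $1\le n\le5$ and a fixed cell, as $X\to\infty$,
\[
 X^{-5/6}\sum_{E\text{ in the cell}}s_n(E)\longrightarrow\frac n{\zeta(10)}\area(\mathcal R)\,\nu(q,\xi).
\]
\end{mylemma}
\begin{proof}
The condition $k_p=\ord_pq$ defines a compact open subset of $\mathcal X_p$, since $f_p$ is bounded and locally constant. Impose it only for $p\le z$, along with $\xi$, and apply Proposition \ref{prop:upper} with $r$ a high power of $\prod_{p\le z}p$. Let $X\to\infty$ and then $z\to\infty$. Since $\prod_{p>z}\kappa_p\to1$, the limit superior is at most the stated value.

For the lower bound, choose $R$ so that $\mathcal R\subset\{H\le R\}$, and let $Q\ge q$. The curves with $H\le RX$ and $q(E)\le Q$ split into finitely many cells, one of which is the given one. The upper bounds just proved for these cells add up to at most $n\zeta(10)^{-1}\area\{H\le R\}$. By \eqref{eq:BSprimitive}, that number is the limit of the normalized sum over all curves with $H\le RX$.

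The curves omitted have $q(E)>Q$, and so $N\le32RX/Q$. By Theorem \ref{thm:tail} with $M=1/32$, their normalized contribution is $O((R/Q)^{5/6})$. Subtracting it, along with the other cells, shows that the limit inferior for our cell is at least the stated value minus $O((R/Q)^{5/6})$. Now let $Q\to\infty$.
\end{proof}

Fix $M\ge1$. The curves of $\mathcal F$ with $N\le X$, $q(E)\le32M$, and $H\le MX$ form finitely many cells, with regions $\{0<\pm\Delta\le q,\ H\le M\}$. Every other curve with $N\le X$ has $H>MN$. By Theorem \ref{thm:tail}, those contribute $O(X^{5/6}M^{-1/7})$ to the sum of $s_n(E)$. Apply Lemma \ref{lemma:cell} and then let $M\to\infty$. This gives
\[
 \sum_{E\in\mathcal F,\ N\le X}s_n(E)=\big(n\,c(\mathcal F)+o(1)\big)X^{5/6},
\]
where
\begin{equation}
\label{eq:cF}
 c(\mathcal F)=\frac1{\zeta(10)}\sum_{\pm}\area\{0<\pm\Delta\le1\}\sum_qq^{5/6}\sum_\xi\nu(q,\xi).
\end{equation}
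The inner sum is over the classes modulo $r_q$ that define $\mathcal F$ for the given $q$ and sign. The constant is finite by Theorem \ref{thm:tail}, and it is positive for the family of all curves. Summing over the divisors of $n$ and restoring the exceptional curves proves \eqref{eq:selmer}. \qed

\section{Proof of Theorem \ref{thm:rank}}
\label{section:rank}
By \eqref{eq:pointwise} we may ignore the exceptional curves. Let $e=\dim_{\mathbb F_5}\Sel_5(E)$, which bounds the rank. By the $5$-parity theorem \cite{DD} and the Cassels pairing, $(-1)^e$ is the root number $w(E)$. For all integers $e\ge0$,
\begin{equation}
\label{eq:LP}
 e\le\frac{5^e+15}{20},\qquad e\le\frac{5^e-1}{12}+\frac23\,1_{e\text{ odd}},\qquad
 24\cdot1_{e\ge2}\le5^e-1-4\cdot1_{e\text{ odd}}.
\end{equation}
As in \cite{BS5}, consider a set of curves on which $5^e$ has average $6$. By \eqref{eq:LP}, the average rank is at most $21/20$, and the proportion with rank at least $2$ is at most $5/24$. If half the root numbers are $-1$, these bounds improve to $3/4$ and $1/8$. We construct such a balanced set by twisting.

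Let $E^*$ be the quadratic twist of $E$ by $-3$, and let $\chi$ be the nontrivial character modulo $3$. Write $N',q',\Delta'$ for the prime-to-$3$ parts of $N,q(E),\Delta$, with $\Delta'$ retaining its sign. Suppose $E$ is semistable at $3$. Then $E^*$ has conductor $9N'$. The local root numbers satisfy $w_3(E^*)=\chi(-1)=-1$, and $w_p(E^*)=\chi(p)^{f_p}w_p(E)$ for $p\ne3$ (see \cite{R}). Therefore
\begin{equation}
\label{eq:flip}
 w(E^*)w(E)=-\chi(N')\,w_3(E),\qquad\chi(N')=\operatorname{sgn}(\Delta)\chi(\Delta')\chi(q').
\end{equation}

Let $\mathcal F_0$ and $\mathcal F_1$ consist of the curves with $w(E^*)=-w(E)$ that have good and multiplicative reduction at $3$, respectively. Let $\mathcal F_2$ consist of their twists $E^*$. By \eqref{eq:flip}, and since $N'$ is unchanged by the twist, all three are congruence families. Put
\[
 \mathcal M(X)=\{E\in\mathcal F_0:N\le X/9\}\cup\{E\in\mathcal F_1:N\le X/3\}\cup\{E\in\mathcal F_2:N\le X\}.
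\]
Twisting is an involution of $\mathcal M(X)$ that reverses the root number. By Theorem \ref{thm:selmer}, $\mathcal M(X)$ has a limiting density $\rho$ among the curves with $N\le X$, and $5^e$ has average $6$ both on $\mathcal M(X)$ and on its complement. The limits superior of the average rank and of the proportion with rank at least $2$ are thus at most
\begin{equation}
\label{eq:rho}
 \frac{21}{20}-\frac{3\rho}{10}\qquad\text{and}\qquad\frac5{24}-\frac\rho{12},
\end{equation}
respectively. It remains to compute $\rho$.

By \eqref{eq:cF}, the $3$-adic pair $(A,B)$ is asymptotically independent of $q'$ and $\operatorname{sgn}(\Delta)$. Its distribution on $\mathcal X_3$ is proportional to
\begin{equation}
\label{eq:measure3}
 3^{5k_3/6}\,dA\,dB=3^{-5f_3/6}|\Delta|_3^{-5/6}\,dA\,dB.
\end{equation}
The measure on the right is invariant under $(A,B)\mapsto(3^4A,3^6B)$, and $\mathcal X_3$ is a fundamental domain for this map. We may replace $\mathcal X_3$ by another fundamental domain, namely the pairs obtained by completing the cube in minimal equations $y^2=g(x)$, with $g\in\mz_3[x]$ a monic cubic. Two such cubics give the same pair exactly when they differ by a translation in $\mz_3$, and the change of variables has constant Jacobian. By Ogg's formula, \eqref{eq:measure3} therefore becomes Haar measure on minimal cubics, weighted by $3^{5(m-1)/6}$, where $m$ is the number of components of the special fiber.

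Tate's algorithm gives the Haar measures of the Kodaira types \cite{CS}. After division by $2/3$, the types ${\rm I}_0$, ${\rm I}_k$ ($k\ge1$), II, III, IV have measures
\[
 1,\quad\tfrac23\,3^{-k},\quad3^{-2},\quad3^{-3},\quad3^{-4}.
\]
The types ${\rm I}_0^*,{\rm I}_k^*,{\rm IV}^*,{\rm III}^*,{\rm II}^*$ have $3^{-5}$ times these measures, in the same order. Put $z=3^{-1/6}$ and $b=\frac23z^6/(1-z)$. With the weights inserted, good reduction has mass $1$ and multiplicative reduction has mass $b$. The total mass is
\[
 \mu=1+b+z^{10}+bz^5+2(z^{12}+z^{13}+z^{14})=3.581\ldots.
\]

For both good and multiplicative reduction, $\chi(\Delta')w_3(E)$ takes each sign with probability $1/2$. In the good case $w_3=1$, and exactly $9$ of the $18$ separable monic cubics over $\mathbb F_3$ have square discriminant. In the multiplicative case, Hensel's lemma gives measure-preserving coordinates $g=(x-\alpha)((x-\beta)^2-\gamma)$, with $3\mid\gamma$ and $3\nmid\alpha-\beta$. The map $\gamma\mapsto-\gamma$ then reverses $\chi(\Delta')$, and preserves $w_3$ and the Kodaira type.

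By \eqref{eq:flip}, the families $\mathcal F_0$ and $\mathcal F_1$ thus have densities $1/(2\mu)$ and $b/(2\mu)$. Hence
\[
 \rho=2\Big(\frac{9^{-5/6}}{2\mu}+\frac{3^{-5/6}\,b}{2\mu}\Big)=\frac{z^{10}+bz^5}{\mu}>0.193.
\]
The two quantities in \eqref{eq:rho} are therefore less than $0.993$ and $1/5$. \qed

\section{Speculation on improvements of Theorem \ref{thm:rank}}
We have not optimized the constant $0.993$. Twisting by further small discriminants should enlarge $\mathcal M(X)$, at the price of a longer local computation. If root numbers were known to be equidistributed in the conductor ordering, then Theorem \ref{thm:selmer} and \eqref{eq:LP} would give the bound $3/4$.

To approach the conjectured value $1/2$ by this method one needs larger $n$. The bound \eqref{eq:pointwise} already holds for all $n$, and the restriction $n\le5$ enters only through \eqref{eq:BSprimitive} and Proposition \ref{prop:upper}. Both concern curves of bounded height. If they were proved for a prime $n$, our argument would give Theorem \ref{thm:selmer} for that $n$. The curves of rank at least $2$ would then have upper density at most $n/(n^2-1)$ when ordered by conductor.

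\end{document}
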